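\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\begin{document}

\title{A short proof of Olshanskii's theorem on pairs of subgroups in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olshanskii proved that if $A$ and $B$ are finitely generated subgroups of infinite index in a free group $F$, then $A$ and a suitable finite index subgroup of $B$ together generate a subgroup of infinite index. We prove this by writing down an infinite permutation quotient of $F$ in which both $A$ and $B$ have finite images. It is obtained by placing two reflections of $\mathbb Z$ on two edges of a finite Cayley graph.
\end{abstract}

{\bf Key words:} free group, Cayley graph, subgroup of infinite index, locally finite action

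\medskip

{\bf AMS Mathematical Subject Classification: 20E05, 20E07, 20E26}

\section{Introduction}

Two subgroups of infinite index in a free group can generate the whole group, as $\langle x\rangle$ and $\langle y\rangle$ do in $F(x,y)$. Olshanskii found that for finitely generated subgroups one can always keep the index of the join infinite by shrinking just one of the two, and only by a finite index.

\begin{theorem}[\cite{O}, Theorem 1.1]\label{pair}
Suppose that $F$ is a free group, that $A,B\le F$ are finitely generated and of infinite index, and that $S$ is a finite subset of $F\setminus A$. Then some subgroup $H$ of finite index in $B$ satisfies
$$[F:\langle A,H\rangle]=\infty\qquad\text{and}\qquad \langle A,H\rangle\cap S=\emptyset .$$
\end{theorem}

We know of two earlier proofs. Both begin with a weak version, in which $A$ may shrink as well, and need a second argument to recover all of $A$. Olshanskii obtains the weak version from cores and coverings, extends it to finite families, applies it to a family of conjugates, and finishes with the theorem on finitely generated normal subgroups of free groups. Shusterman's shorter proof \cite{Sh} is valid in every finitely generated LERF group of positive rank gradient. He gets the weak version from a rank estimate, deduces that the set $AB$ has profinite measure zero, and uses this in a second rank estimate.

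The proof below needs no weak version, no cores and no information on the ranks of subgroups. It treats $A$ and $B$ alike and gives a stronger statement.

\begin{theorem}\label{quot}
If $A_1,\dots,A_k$ $(k\ge 1)$ are finitely generated subgroups of infinite index in a free group $F$, then there is an infinite quotient $F/N$ in which every $A_i$ has finite image.
\end{theorem}

Apart from the condition on $S$, Theorem \ref{pair} follows by taking $H=B\cap N$. The only auxiliary fact we use is M.~Hall's separability theorem, whose short proof is recalled in Section \ref{prel}. Both theorems are proved in Section \ref{main}, and Section \ref{cor} records some consequences.

Making a subgroup finite in a quotient is an established idea. For cyclic $A_i$, a stronger conclusion than that of Theorem \ref{quot} can be found in \cite{OO}. Agol, Groves and Manning (\cite{AGM}; \cite{A}, Theorem A.1) make quasiconvex virtually special subgroups of hyperbolic groups finite by means of Dehn filling and Wise's malnormal special quotient theorem. So we claim no priority for the statement of Theorem \ref{quot}; our contribution is its elementary proof and the resulting route to Theorem \ref{pair}. As for the ingredients, the count in Lemma \ref{far} is the one that shows in \cite{Sh} that finitely many translates of a subgroup like $A_i$ have profinite measure zero. Building a covering by attaching permutations to edges is standard \cite{GT}, and a cyclic version with one edge occurs in \cite{O}, Lemma 3.1.

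\section{Preliminaries: Cayley graphs and Hall's theorem}\label{prel}

Let $X$ be a free basis of $F$, finite or infinite. Words are taken over $X^{\pm1}$ and need not be reduced, and the prefixes of a word include the empty word and the word itself. All actions are on the right. Since $F$ is free, any assignment of permutations of a set to the letters of $X$ defines an action of $F$.

Given an epimorphism $u\mapsto\bar u$ of $F$ onto a group $G$, the {\it Cayley graph} of $G$ has vertex set $G$ and, for each pair $(h,z)\in G\times X$, an edge from $h$ to $h\bar z$ labeled by $z$. Crossing this edge backwards, one reads $z^{-1}$. A word $w$ labels exactly one path starting at a given vertex $h$, and the vertices of this path are the elements $h\bar p$, where $p$ is a prefix of $w$.

The next lemma and its proof are classical; see \cite{H} and \cite{St}.

\begin{lemma}[M.~Hall]\label{hall}
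Let $A\le F$ be finitely generated.

(a) For every finite set $S\subset F\setminus A$, there is a normal subgroup $M$ of finite index in $F$ with $AM\cap S=\emptyset$.

(b) If $[F:A]=\infty$, then for every $m\ge 1$ there is a normal subgroup $M$ of finite index in $F$ with $[F:AM]>m$.
\end{lemma}

\begin{proof}
(a) List finitely many words representing generators of $A$ and the elements of $S$. Let $V$ be the finite set of cosets $Ap$, where $p$ is a prefix of a listed word. Right multiplication by a letter $z\in X$ is an injective partial map of $V$ to itself; extend it to a permutation of $V$. In the resulting action of $F$, each listed word $w$ takes the point $A$ to $Aw$. So this point is fixed by the subgroup $A$ and moved by every element of $S$. Let $M$ be the kernel of the action.

(b) Take $u_0,\dots,u_m$ in distinct right cosets of $A$, and apply (a) to the set $\{u_iu_j^{-1}\mid i\ne j\}$.
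\end{proof}

\section{Main lemma and proofs of the theorems}\label{main}

\begin{lemma}\label{far}
For $A_1,\dots,A_k$ as in Theorem \ref{quot}, there are a finite quotient $G$ of $F$ and an element $g\in G$ with the following property. Every element of $A_1\cup\dots\cup A_k$ is represented by a word $w$ such that no path labeled by $w$ in the Cayley graph of $G$ visits both $1$ and $g$.
\end{lemma}

\begin{proof}
For each $i$, fix a finite nonempty set of words that generates $A_i$ and is closed under inversion. Let $P$ be the finite set of prefixes of all these words. Represent an element of $A_i$ by a concatenation $w$ of the words chosen for $A_i$, making no cancellations. Then every prefix of $w$ represents an element of $A_iP$.

By Lemma \ref{hall} (b), there are normal subgroups $M_i$ of finite index with $[F:A_iM_i]>k|P|^2$. In the finite group $G=F/\bigcap_i M_i$ we have
$$|\bar P^{-1}\bar A_i\bar P|\le |P|^2\,|\bar A_i|<|G|/k\qquad (i=1,\dots,k),$$
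so some $g\in G$ lies in none of the sets $\bar P^{-1}\bar A_i\bar P$. A path labeled by $w$ and starting at $h$ has all its vertices in $h\bar A_i\bar P$. Hence $v^{-1}v'\in\bar P^{-1}\bar A_i\bar P$ for any two of its vertices $v,v'$, which rules out $v=1$, $v'=g$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{quot}]
If $F$ is cyclic, then all $A_i$ are trivial and we take $N=\{1\}$. Otherwise fix distinct letters $x,y\in X$, and take $G$ and $g$ from Lemma \ref{far}. Consider the two involutions
$$s(n)=-n,\qquad t(n)=1-n$$
of $\mathbb Z$. Let $F$ act on $G\times\mathbb Z$, a letter $z\in X$ acting by the permutation
$$(h,n)\circ z=\begin{cases}
(h\bar z,\ s(n)) & \text{if } (h,z)=(1,x),\\
(h\bar z,\ t(n)) & \text{if } (h,z)=(g,y),\\
(h\bar z,\ n) & \text{otherwise.}
\end{cases}$$
Thus a word moves $h$ along the path that it labels. Meanwhile $s$ is applied to the second coordinate at each crossing of the edge $(1,x)$, and $t$ at each crossing of the edge $(g,y)$, in either direction. Let $N$ be the kernel of this action.

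\smallskip
{\it The image of $A_i$ in $F/N$ is finite.} Represent $a\in A_i$ by a word $w$ as in Lemma \ref{far}. A path labeled by $w$ cannot use both special edges. Since $s^2=t^2=\mathrm{id}$, it follows that
$$(h,n)\circ a=(h\bar a,\ \sigma_h(n)),$$
where $\sigma_h\in\{\mathrm{id},s,t\}$ depends only on $a$ and $h$. There are at most $|G|\,3^{|G|}$ permutations of this form.

\smallskip
{\it The group $F/N$ is infinite.} Otherwise the orbit $O$ of $(1,0)$ is finite. Put $O_h=\{n\mid (h,n)\in O\}$. Any $u\in F$ with $\bar u=g$ maps $\{1\}\times O_1$ bijectively onto $\{g\}\times O_g$, so $|O_1|=|O_g|$. If $d$ is the order of $\bar x$, then $(1,n)\circ x^d=(1,s(n))$, and therefore $O_1$ is $s$-invariant. In the same way, a power of $y$ shows that $O_g$ is $t$-invariant. But $s$ has exactly one fixed point in $O_1$, namely $0$, and $t$ has no fixed points. So $|O_1|$ is odd and $|O_g|$ is even, a contradiction.
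\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{pair}]
Take $N$ from Theorem \ref{quot} for the pair $A,B$, and $M$ from Lemma \ref{hall} (a) for $A$ and $S$. Then $H=B\cap N\cap M$ has finite index in $B$. The subgroup $\langle A,H\rangle$ lies in $AN$, which has infinite index in $F$ because $AN/N$ is finite and $F/N$ is infinite. It also lies in $AM$, and so it does not meet $S$.
\end{proof}

\section{Corollaries for products and actions}\label{cor}

The following known fact (see \cite{Mi} and \cite{Sh}) is now immediate.

\begin{cy}
If $A_1,\dots,A_k$ are as in Theorem \ref{quot}, then finitely many translates of the set $A_1A_2\cdots A_k$ cannot cover $F$.
\end{cy}

\begin{proof}
Their union has finite image in the infinite group $F/N$.
\end{proof}

The applications to actions in Section 4 of \cite{O} depend on Theorem \ref{pair} only through its statement. We recall the basic one, with Olshanskii's derivation. Faithfulness and high transitivity are treated in \cite{O}.

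\begin{cy}[\cite{O}]\label{act}
A free group $F$ of finite positive rank has an infinite transitive action in which all orbits of all finitely generated subgroups of infinite index are finite.
\end{cy}

\begin{proof}
List these subgroups as $L_1,L_2,\dots$ and put $R_0=\{1\}$. Theorem \ref{pair} successively gives subgroups $H_i$ of finite index in $L_i$ such that the finitely generated subgroups $R_i=\langle R_{i-1},H_i\rangle$ have infinite index in $F$. Their union $R$ has infinite index too, for otherwise it would be finitely generated and hence equal to some $R_i$. Let $F$ act on the right cosets of $R$. For given $i$ and $u\in F$, we have $uL_iu^{-1}=L_j$ for some $j$, and the $L_i$-orbit of $Ru$ has $[L_j:L_j\cap R]\le[L_j:H_j]$ points.
\end{proof}

\begin{rk}
The quotient constructed in Theorem \ref{quot} is virtually abelian. For noncyclic $F$, it consists of permutations $(h,n)\mapsto(h\gamma,\ \varepsilon_hn+c_h)$ with $\gamma\in G$, $\varepsilon_h=\pm1$ and $c_h\in\mathbb Z$. Those with $\gamma=1$ and all $\varepsilon_h=1$ form an abelian subgroup of finite index.

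When $S=\emptyset$, the proof gives $[B:H]\le|G|\,3^{|G|}$ for $H=B\cap N$. This bound is explicit but large, and it does not settle the problem, posed in \cite{O}, of finding realistic estimates for $H$.
\end{rk}

\end{document}
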